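\documentclass[12pt,oneside,leqno]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\subsection}{\refstepcounter{subsection}%
\par\bigskip\noindent\textbf{\upshape\thesubsection. }}
\renewcommand{\subsubsection}{\refstepcounter{subsubsection}%
\par\medskip\noindent\textbf{\upshape\thesubsubsection. }}
\newcommand{\Wo}{\mathring W}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathrm Z}

\title[Eigenvalue asymptotics for a discrete self-similar weight]
{An elementary proof of the eigenvalue asymptotics for an even-order problem
with discrete self-similar weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the asymptotic formulas of Vladimirov and Sheipak for the
eigenvalues of the problem
\begin{gather*}
    (-1)^n\,y^{(2n)}-\lambda\rho y=0,\\
    y^{(i)}(0)=y^{(i)}(1)=0,\qquad 0\leqslant i<n,
\end{gather*}
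where \(\rho=P'\) and \(P\in L_2[0,1]\) is self-similar of zero spectral order.
The proof consists of two applications of the minimax principle. It covers all
\(n\geqslant 1\) and all sign patterns at once, and it does not need the
nondegeneracy condition of the original theorem.
\end{abstract}
\maketitle

\section{Introduction}\label{par:1}
\subsection
This paper gives a simpler proof of the main theorem of Vladimirov and Sheipak
\cite[\S\,4]{VS} on the boundary value problem
\begin{gather}\label{eq:1}
    (-1)^n\,y^{(2n)}-\lambda\rho y=0,\\ \label{eq:2}
    y^{(i)}(0)=y^{(i)}(1)=0,\qquad 0\leqslant i<n.
\end{gather}
Here \(\rho=P'\) in the sense of distributions, and \(P\in L_2[0,1]\) is
a self-similar function of zero spectral order. The weight may change sign and need
not be a measure. The theorem says that the eigenvalues split into finitely many
series, each asymptotic to a geometric progression.

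The case \(n=1\) was settled in \cite{VS1}, and the case \(n>1\) in \cite{VS}.
Nazarov and Sheipak \cite{NS} treated positive weights and more general operators,
but obtained only the leading term of the counting function. The argument of
\cite{VS} is the only proof of the full theorem for \(n>1\) known to us. It passes
to the span of the eigenfunctions, estimates a Schur complement from both sides,
and controls a finite-rank defect in the scaling by a determinant inequality and
infinite products of eigenvalue ratios.

None of these steps is needed below. Test functions show that the rescaled
eigenvalues of each series are nonincreasing after a constant shift of the spectrum.
A dimension count shows that they stay away from zero. Hence they have a positive
limit. The origins of these ingredients are described in item~\ref{pt:credit}.

\subsection
In \S\,\ref{par:2} we fix the notation and express the self-similarity of \(P\) as
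an identity for a quadratic form. The two eigenvalue estimates are proved in
\S\,\ref{par:3}, and the asymptotic formulas are deduced from them in
\S\,\ref{par:4}. An example and a comparison with earlier work make up
\S\,\ref{par:5}.

\section{Self-similar functions of zero spectral order and the form of the weight}
\label{par:2}
\subsection
Fix a partition \(0=\alpha_0<\alpha_1<\dots<\alpha_N=1\) with \(N>1\), an index
\(m\in\{1,\dots,N\}\), and real numbers \(\beta_1,\dots,\beta_N\) and \(d\neq 0\).
Put
\[
    a=\alpha_m-\alpha_{m-1},\qquad S(x)=\alpha_{m-1}+ax,\qquad q=a^{2n-1}|d|,
\]
and write \(S^k\) for the \(k\)-th iterate of \(S\). In \cite{VS} the numbers \(a\)
and \(d\) are called \(a_m\) and \(d_m\). We assume that \(ad^2<1\), so that
\(0<q<1\). By the contraction principle there is a unique \(P\in L_2[0,1]\) such that
\begin{equation}\label{eq:P}
    P=\beta_r\ \text{ on }(\alpha_{r-1},\alpha_r)\text{ for }r\neq m,\qquad
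    P\circ S=\beta_m+d\cdot P.
\end{equation}
Every self-similar function of zero spectral order is, by definition, of this form.

As in \cite{VS}, for \(r=1,\dots,N-1\) we set
\[
    \zeta_r=\beta_{r+1}-\beta_r+
    \begin{cases}
        d\beta_1&\text{if }r=m-1,\\
        -d\beta_N&\text{if }r=m,\\
        0&\text{otherwise,}
    \end{cases}
\]
and we let \(\Z_\pm\) be the number of indices \(r\) with \(\pm\zeta_r>0\). Put
\(\Z=\Z_++\Z_-\). The theorem of \cite{VS} requires \(\Z=N-1\). We assume only
that \(\Z>0\).

\subsection
For \(y\in W_2^1[0,1]\) put
\[
    Q(y)=\beta_N|y(1)|^2-\beta_1|y(0)|^2-\int_0^1 P\cdot(|y|^2)'\,dx.
\]
If \(y(0)=y(1)=0\), this is the value of \(\rho\) on \(|y|^2\).

\subsubsection\label{st:id}
{\itshape For every \(y\in\Wo_2^1[0,1]\) and every \(k\geqslant 0\),
\begin{equation}\label{eq:id}
    Q(y)=\sum_{i=0}^{k-1}\sum_{r=1}^{N-1}d^i\zeta_r\,|y(S^i\alpha_r)|^2
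    +d^k\,Q(y\circ S^k).
\end{equation}
}

\begin{proof}
Let \(z=y\circ S^i\) and \(f=|z|^2\). By \eqref{eq:P},
\[
    \int_0^1 Pf'\,dx=\sum_{r=1}^N\beta_r\,[f(\alpha_r)-f(\alpha_{r-1})]
    +d\int_0^1 P\cdot(f\circ S)'\,dx,
\]
which can be rewritten as
\[
    Q(z)=\sum_{r=1}^{N-1}(\beta_{r+1}-\beta_r)f(\alpha_r)
    +d\beta_1f(\alpha_{m-1})-d\beta_Nf(\alpha_m)+d\cdot Q(z\circ S).
\]
If \(m=1\), then \(S\) fixes \(0\), so \(f(\alpha_{m-1})=|y(0)|^2=0\). Likewise
\(f(\alpha_m)=0\) if \(m=N\). Thus in all cases
\(Q(z)=\sum_r\zeta_rf(\alpha_r)+d\cdot Q(z\circ S)\). Multiply this by \(d^i\) and
sum over \(0\leqslant i<k\).
\end{proof}

\section{Variational treatment of the problem and two auxiliary estimates}
\label{par:3}
\subsection
Let \(\mathfrak H\) be the space \(\Wo_2^n[0,1]\) with the norm
\(\|y\|^2=\int_0^1|y^{(n)}|^2\,dx\). The embedding \(\mathfrak H\subset C[0,1]\) is
compact, so the form \(\int_0^1Py\overline{z'}\,dx\) defines a compact operator
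\(A\) in \(\mathfrak H\). The operator \(K=-A-A^*\) is compact and self-adjoint, and
\(\langle Ky,y\rangle=Q(y)\). As in \cite{VS}, problem \eqref{eq:1}, \eqref{eq:2}
is understood in the weak sense, that is, as the equation \(y=\lambda Ky\).

For a sign \(\sigma=\pm\), let
\(\lambda_1^\sigma\leqslant\lambda_2^\sigma\leqslant\dots\) be the absolute values of
the eigenvalues of the problem that have sign \(\sigma\), repeated according to
multiplicity. Put \(\lambda_0^\sigma=0\), and put \(\lambda_j^\sigma=\infty\) if
there are fewer than \(j\) such eigenvalues. The Courant--Fischer minimax principle
for the compact operator \(\sigma K\) (see, e.g., \cite[Ch.~9]{BS}) reads as follows.

\subsubsection\label{st:mm}
{\itshape Let \(j\geqslant 0\) and \(0\leqslant t<\infty\). Then
\(\lambda_j^\sigma\leqslant t\) if and only if
\(\|y\|^2\leqslant t\cdot\sigma Q(y)\) on some \(j\)-dimensional subspace of
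\(\mathfrak H\).
}

\subsection
We apply this principle once in each direction.

\subsubsection\label{st:up}
{\itshape There is a constant \(C>0\) such that, for both signs \(\sigma\) and all
\(j\geqslant 0\),
\[
    \lambda^\sigma_{j+\Z_\sigma}\leqslant q^{-1}\lambda_j^{\sigma'}+C,
    \qquad\text{where }\sigma'=\sigma\sgn d.
\]
}

\begin{proof}
The closed set
\[
    X=\{S\alpha_1,\dots,S\alpha_{N-1}\}\cup S^2([0,1])
    \subseteq[\alpha_{m-1},\alpha_m]
\]
contains \(\alpha_{m-1}=S(0)\) only if \(m=1\), and contains \(\alpha_m=S(1)\) only
if \(m=N\). So it contains none of \(\alpha_1,\dots,\alpha_{N-1}\). Fix functions
\(\varphi_1,\dots,\varphi_{N-1}\in C_0^\infty((0,1)\setminus X)\) with disjoint
supports and \(\varphi_r(\alpha_r)=1\), and put
\(C=\max\{\|\varphi_r\|^2/|\zeta_r|:\zeta_r\neq 0\}\). Let \(\mathfrak V\) be the
span of those \(\varphi_r\) for which \(\sigma\zeta_r>0\). For \(v\in\mathfrak V\),
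identity \eqref{eq:id} with \(k=2\) gives \(Q(v)=\sum_r\zeta_r|v(\alpha_r)|^2\).
Hence
\[
    \|v\|^2\leqslant C\cdot\sigma Q(v),\qquad v\in\mathfrak V.
\]

We may assume that \(t=\lambda_j^{\sigma'}\) is finite. By \ref{st:mm}, there is
a \(j\)-dimensional subspace on which \(\|y\|^2\leqslant t\cdot\sigma'Q(y)\).
For \(y\) in this subspace let \(u\in\mathfrak H\) equal \(y\circ S^{-1}\) on
\([\alpha_{m-1},\alpha_m]\) and zero elsewhere. These functions form
a \(j\)-dimensional space \(\mathfrak U\) and vanish at every \(\alpha_r\). We have
\(\|u\|^2=a^{1-2n}\|y\|^2\), and \eqref{eq:id} with \(k=1\) gives
\(Q(u)=d\cdot Q(y)\). Hence
\[
    \|u\|^2\leqslant q^{-1}t\cdot\sigma Q(u),\qquad u\in\mathfrak U.
\]

Now apply \eqref{eq:id} with \(k=2\) to \(u+v\). The terms with \(i=0\) involve only
\(v\), because \(u(\alpha_r)=0\). The other terms involve only \(u\), because \(v=0\)
on \(X\). Therefore \(Q(u+v)=Q(u)+Q(v)\), and the triangle and Cauchy--Schwarz
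inequalities give
\begin{equation}\label{eq:cs}
\begin{split}
    \|u+v\|^2&\leqslant
    \Bigl(\sqrt{q^{-1}t}\,\sqrt{\sigma Q(u)}+\sqrt{C}\,\sqrt{\sigma Q(v)}\Bigr)^2\\
    &\leqslant(q^{-1}t+C)\cdot\sigma Q(u+v).
\end{split}
\end{equation}
No nonzero \(v\in\mathfrak V\) vanishes at every \(\alpha_r\), so
\(\dim(\mathfrak U+\mathfrak V)=j+\Z_\sigma\). It remains to apply \ref{st:mm}.
\end{proof}

\subsubsection\label{st:low}
{\itshape Let \(\sigma\) be a sign, let \(k\geqslant 0\), and let \(\nu\) be the
number of pairs \((i,r)\) with \(0\leqslant i<k\), \(1\leqslant r<N\) and
\(\sigma d^i\zeta_r>0\). Then
\[
    \lambda^\sigma_{\nu+2n+1}\geqslant q^{-k}/\|K\|.
\]
}

\begin{proof}
Note that \(K\neq 0\), since \(Q(\varphi_r)=\zeta_r\). Require \(y\in\mathfrak H\) to
vanish at the points \(S^i\alpha_r\) given by these \(\nu\) pairs, and require
\(y,y',\dots,y^{(n-1)}\) to vanish at both ends of \(S^k([0,1])\). These are
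\(\nu+2n\) linear conditions, so every subspace of dimension \(\nu+2n+1\) contains
a function \(y\neq 0\) satisfying them. For this function
\(y\circ S^k\in\mathfrak H\), and \eqref{eq:id} gives
\[
    \sigma Q(y)\leqslant|d|^k\,\|K\|\,\|y\circ S^k\|^2
    =q^k\,\|K\|\int_{S^k([0,1])}|y^{(n)}|^2\,dx\leqslant q^k\,\|K\|\,\|y\|^2.
\]
The claim follows from \ref{st:mm}.
\end{proof}

\section{Main results}\label{par:4}
\subsection
Write \(\lambda_j=\lambda_j^+\) and \(\lambda_{-j}=-\lambda_j^-\), \(j\geqslant 1\),
for the positive and negative eigenvalues of problem \eqref{eq:1}, \eqref{eq:2}.
For \(n>1\) and \(\Z=N-1\), the three statements below are those of
\cite[\S\,4]{VS}. Each includes the assertion that the eigenvalues in it exist.

\subsubsection\label{tm:1}
{\itshape If \(d>0\) and \(\Z_+>0\), then for each \(l=1,\dots,\Z_+\) there is
\(\tau_l>0\) such that, as \(k\to\infty\),
\[
    \lambda_{l+k\Z_+}=\tau_l\cdot(a^{2n-1}d)^{-k}\cdot(1+o(1)).
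\]
}

\subsubsection\label{tm:2}
{\itshape If \(d>0\) and \(\Z_->0\), then for each \(l=1,\dots,\Z_-\) there is
\(\tau_l>0\) such that, as \(k\to\infty\),
\[
    \lambda_{-(l+k\Z_-)}=-\tau_l\cdot(a^{2n-1}d)^{-k}\cdot(1+o(1)).
\]
}

\subsubsection\label{tm:3}
{\itshape If \(d<0\) and \(\Z>0\), then for each \(l=1,\dots,\Z\) there is
\(\tau_l>0\) such that, as \(k\to\infty\), both
\begin{align*}
    \lambda_{l+k\Z}&=\tau_l\cdot(a^{2n-1}|d|)^{-2k}\cdot(1+o(1)),\\
    \lambda_{-(l+\Z_-+k\Z)}&=-\tau_l\cdot(a^{2n-1}|d|)^{-2k-1}\cdot(1+o(1)).
\end{align*}
}

\begin{proof}[Proof of \ref{tm:1}--\ref{tm:3}]
Take \(\sigma_0=+\) in \ref{tm:1} and \ref{tm:3}, and \(\sigma_0=-\) in \ref{tm:2}.
For \(k\geqslant 0\) and a fixed \(l\geqslant 0\) put
\[
    \sigma_k=\sigma_0\,(\sgn d)^k,\qquad
    \nu_k=\Z_{\sigma_1}+\dots+\Z_{\sigma_k},\qquad
    t_k=\lambda^{\sigma_k}_{l+\nu_k}.
\]
If \(d>0\), then \(\nu_k=k\Z_{\sigma_0}\). If \(d<0\), then \(\nu_{2k}=k\Z\) and
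\(\nu_{2k+1}=\Z_-+k\Z\). So in all three cases \(\nu_{k+2}\geqslant\nu_k+1\), and we
must show that \(q^kt_k\) has a finite positive limit when \(l\geqslant 1\).

By \ref{st:up},
\begin{equation}\label{eq:rec}
    t_{k+1}\leqslant q^{-1}t_k+C.
\end{equation}
For \(l=0\) we have \(t_0=0\), so all the numbers \(\lambda^{\sigma_0}_{\nu_{2k}}\)
are finite. Since \(\nu_{2k}\to\infty\), every \(\lambda_l^{\sigma_0}\) is finite.
By \eqref{eq:rec}, \(t_k\) is then finite for all \(l\) and \(k\).

Let \(l\geqslant 1\). With \(c=qC/(1-q)\), inequality \eqref{eq:rec} reads
\(q\,(t_{k+1}+c)\leqslant t_k+c\). So the positive sequence \(q^k(t_k+c)\) is
nonincreasing. Its limit \(\tau_l\) is also the limit of \(q^kt_k\), because \(q<1\).

Finally, \(\sigma_kd^i\) has sign \(\sigma_{k-i}\), so for \(\sigma=\sigma_k\) the
number \(\nu\) in \ref{st:low} equals \(\nu_k\). Since \(\sigma_{k+4n}=\sigma_k\) and
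\(l+\nu_{k+4n}\geqslant\nu_k+2n+1\), we get
\[
    t_{k+4n}\geqslant\lambda^{\sigma_k}_{\nu_k+2n+1}\geqslant q^{-k}/\|K\|.
\]
Hence \(\tau_l\geqslant q^{4n}/\|K\|>0\).
\end{proof}

\section{An example and discussion}\label{par:5}
\subsection
Let \(N=m=3\), \(\alpha_r=r/3\), \(d=1/2\), \(\beta_1=0\) and \(\beta_2=\beta_3=1\).
Then \(\zeta_1=1\), \(\zeta_2=0\) and
\[
    \rho=\sum_{i=0}^\infty 2^{-i}\,\delta\bigl(x-1+2\cdot 3^{-i-1}\bigr).
\]
The condition \(\Z=N-1\) of \cite{VS} fails here. Statement \ref{tm:1} still applies
and gives \(\lambda_{1+k}\sim\tau_1\cdot(2\cdot 3^{2n-1})^k\) for every
\(n\geqslant 1\). Numerical examples with \(\Z=N-1\) can be found in
\cite[\S\,5]{VS}.

\subsection\label{pt:credit}
Several ingredients above come from earlier work. A contracted copy of
\(\mathfrak H\), supplemented by functions concentrated near the points
\(\alpha_r\), is already used in \cite{VS1}. For \(\Z=N-1\) and large \(j\), estimate
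\ref{st:up} is implicit in \cite{VS} and, for positive weights, in \cite{NS}. Both
papers obtain it from a Schur complement. Our replacement \eqref{eq:cs} is the usual
proof of the simplest case of Aronszajn's inequality (see \cite{TF}): the norm of
a nonnegative block matrix is at most the sum of the norms of its diagonal blocks.
The proof in \cite{VS} also ends with monotone convergence, applied there to an
infinite product.

Estimate \ref{st:low} sharpens a device of \cite[\S\,3]{NS}. There the similarity is
replaced by a fixed power of itself before iterating, so that the dimensions lost to
boundary conditions are lost less often. We go to depth \(k\) in a single step and
lose \(2n\) dimensions only once.

The simplification comes from the observation that these two estimates suffice.
The loss of \(2n\) dimensions costs only a constant factor, and a monotone sequence
needs no more than that to have a positive limit. Thus no sharp converse to
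\ref{st:up} has to be proved. It is this converse that requires the determinant
estimates in \cite{VS}.

\subsection
The proof also gives the bound \(t_k\geqslant\tau_l\,q^{-k}-c\) for every
\(k\geqslant 0\). Like the proof in \cite{VS}, it gives no rate of convergence from
the other side. The question raised in \cite[\S\,5]{VS}, whether the \(\tau_l\) are
constructive real numbers, is not part of the theorem and is not addressed here.

\end{document}
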